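\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\J}{\mathsf J}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cum}{cum}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\,#1)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Hook lengths in arithmetic progressions and L\'evy's area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
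We determine the joint distribution of the numbers of hook lengths in the residue classes modulo $R$ for partitions of a large integer. The answer is an asymptotic formula with a power-saving error, whose main term is the heat kernel of the Heisenberg group. The resulting limit law, built from L\'evy's stochastic area, also holds with different constants for the Plancherel measure. We deduce Chebyshev-type biases with explicit densities, and we prove square-root cancellation and Gaussian limits for growing moduli.
\end{abstract}

\maketitle

\section{Introduction and Statement of results}

Once a family of arithmetic objects is known to equidistribute modulo $R$, attention turns to the deviations from equidistribution. For the primes these give rise to Chebyshev's bias, whose limit laws were found by Rubinstein and Sarnak \cite{RS} under standard hypotheses on the zeros of $L$-functions. In this paper, we find the corresponding laws for the hook lengths of a partition.

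For the parts of partitions much is known. Their total number in a residue class was studied by Beckwith and Mertens \cite{BM15,BM17}, and their joint distribution by Dartyge and Szalay \cite{DS}. Recently, Bringmann, Nazaroglu, and van Ittersum \cite{BNI} found every exponentially growing term of the total by means of non-modular Eisenstein series. Through an identity between parts and hooks \cite{BaM}, their results also describe reciprocal hook lengths in a residue class, summed over all partitions of $n$. That identity holds only after summation, and so it does not describe an individual partition.

Let $H(\lambda)$ be the multiset of hook lengths of a partition $\lambda$, and set
\[
N_{R,r}(\lambda):=|\{h\in H(\lambda): h\equiv r \pmod R\}|.
\]
Ayyer and Sinha \cite{AS} and Males \cite{Mal} showed that the average of $N_{R,r}$ over the $p(n)$ partitions of $n$ is asymptotic to $\frac nR$. For $r=0$ there is a product generating function, due to Han \cite{Han}, and the limit law is a shifted Gamma distribution. This is a theorem of Griffin, Ono, and Tsai \cite{GOT} (see \cite{LWX} for $R\le3$), and it is equivalent to the limit law for the size of the $R$-core \cite{LP,AS}. More generally, $n$ and the $R$-core determine all sums $N_{R,r}+N_{R,-r}$ (see Lemma~\ref{lem:core}). They do not determine the differences
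\[
D_{R,r}(\lambda):=N_{R,r}(\lambda)-N_{R,-r}(\lambda)\qquad\left(1\le r\le d:=\left\lfloor\tfrac{R-1}2\right\rfloor\right).
\]
To our knowledge, no limit law for $N_{R,r}$ was known for any class with $2r\not\equiv0\pmod R$.

We show that these differences behave like areas swept out by planar Brownian motions. Let $B(s)$ be a complex Brownian motion with $\E|B(s)|^2=s$, and let $A:=\im\int_0^1\overline{B}\,dB$ be its \emph{L\'evy area}. The joint density of $(B(1),A)$ is the heat kernel of the Heisenberg group \cite{Lev,Gav},
\begin{equation}\label{eq:kernel}
\mathcal K(z,a):=\frac1{\pi^2}\int_\R\frac{u}{\sinh(u)}e^{-|z|^2u\coth(u)}\cos(2au)\,du\qquad(z\in\C,\ a\in\R).
\end{equation}
Throughout, we write
\[
t:=\frac{\pi}{\sqrt{6n}},\quad \theta_j:=\frac{2\pi j}R,\quad
W_\lambda(\theta):=\sum_{h\in H(\lambda)}e^{ih\theta},\quad
Z_\lambda(\theta):=\sum_{m\ge1}\left(e^{i(\lambda_m-m)\theta}-e^{-im\theta}\right).
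\]
For an $R$-core $\kappa$ and $\bm m\in\Z^d$, let $p_R(\kappa,\bm m;n)$ count the $\lambda\vdash n$ with $R$-core $\kappa$ and $D_{R,r}(\lambda)=m_r$ for $1\le r\le d$. These data determine every $N_{R,r}(\lambda)$. The count vanishes unless $|\kappa|\equiv n\pmod R$ and $m_r\equiv D_{R,r}(\kappa)\pmod2$ for all $r$, in which case we call $(\kappa,\bm m)$ \emph{admissible}. Our main result is the following refinement of the Hardy--Ramanujan formula.

\begin{thm}\label{thm:local}
Let $R\ge2$ and $\e>0$. Then, uniformly for admissible $(\kappa,\bm m)$, we have
\[
\frac{p_R(\kappa,\bm m;n)}{p(n)}=\frac{R^{\frac{R+d}2+1}}{2^d}\,t^{\frac{R-1}2+d}\left(\mathcal G\prod_{j=1}^d\mathcal K(z_j,a_j)+O_{R,\e}\!\left(n^{-\frac14+\e}\right)\right),
\]
where
\[
z_j:=\sqrt t\,Z_\kappa(\theta_j),\qquad a_j:=\frac12\cot\!\left(\frac{\theta_j}2\right)-t\sum_{r=1}^dm_r\sin(r\theta_j),
\]
and where $\mathcal G:=1$ for odd $R$ and $\mathcal G:=\frac1{\sqrt{2\pi}}\exp(-\frac12z_{R/2}^2)$ for even $R$.
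\end{thm}

The same shape of limit appears for the \emph{Plancherel measure}, which gives $\lambda\vdash n$ the weight $\frac{(\dim\lambda)^2}{n!}$. For $\lambda\vdash n$ we have
\begin{equation}\label{eq:inversion}
N_{R,r}(\lambda)=\frac nR+\frac1R\sum_{j=1}^{R-1}e^{-ir\theta_j}W_\lambda(\theta_j)\qquad\text{and}\qquad W_\lambda(\theta_{R-j})=\overline{W_\lambda(\theta_j)},
\end{equation}
so it suffices to describe $W_\lambda(\theta_j)$ for $1\le j\le\frac R2$. Let $(B_j,A_j)$, $1\le j\le d$, be independent copies of $(B(1),A)$. For even $R$, let $B_{R/2}$ be a further independent standard real Gaussian, and let $A_{R/2}:=0$.

\begin{thm}\label{thm:law}
Let $R\ge2$, and choose $\lambda\vdash n$ according to the uniform or the Plancherel measure. Then, as $n\to\infty$, we have the joint convergence in distribution
\[
\frac{W_\lambda(\theta_j)}{\sqrt n}\longrightarrow i\,b(\theta_j)-v(\theta_j)\left(\frac{|B_j|^2}2+iA_j\right)\qquad\left(1\le j\le\tfrac R2\right),
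\]
where
\begin{align*}
v(\theta)&:=\frac{\sqrt6}\pi,& b(\theta)&:=\frac{\sqrt6}{2\pi}\cot\!\left(\tfrac\theta2\right)&&\text{(uniform)},\\
v(\theta)&:=\frac4\pi\sin\!\left(\tfrac\theta2\right),& b(\theta)&:=\frac4{\pi^2}\left(\cot\!\left(\tfrac\theta2\right)+\sin\!\left(\tfrac\theta2\right)\log\cot\!\left(\tfrac\theta4\right)\right)&&\text{(Plancherel)}.
\end{align*}
\end{thm}

\begin{remark}
The real parts depend only on the $R$-core. They recover the Gamma law of \cite{LP,AS,GOT,LWX}, and for the Poissonized Plancherel measure their limit follows from work of Rostam \cite{Ros}. The new content is the law of the imaginary parts, jointly with the real parts. Under the Plancherel measure, hooks of one fixed length were studied in \cite{Buf,HX}.
\end{remark}

For $R=4$, summing Theorem~\ref{thm:local} over the cores gives an analogue of Dyson's formula for the crank, which was proved in \cite{BD}.

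\begin{cor}\label{cor:four}
Let $\e>0$. Then, uniformly for $m\in\Z$, we have
\[
|\{\lambda\vdash n: N_{4,1}(\lambda)-N_{4,3}(\lambda)=m\}|=t\,p(n)\left(\sech\!\left(\pi tm-\frac\pi2\right)+O_\e\!\left(n^{-\frac14+\e}\right)\right).
\]
\end{cor}

Theorem~\ref{thm:law} also decides the races between residue classes. By the \emph{density} of an event we mean the limit of its probability as $n\to\infty$.

\begin{cor}\label{cor:race}
Let $R\ge3$. The following hold for both measures.
\begin{enumerate}
\item Every strict ordering of $N_{R,0},\dots,N_{R,R-1}$ has a density. It is positive if and only if some $\bm y\in\R^R$ ordered in this way satisfies $\sum_{r=0}^{R-1}y_r\cos(r\theta_j)<0$ for $1\le j<R$. In particular, every ordering of the nonzero classes has positive density, while the class $0$ is ahead of both $r$ and $-r$ with density zero.
\item For $1\le r\le d$, the density of $N_{R,r}>N_{R,-r}$ lies strictly between $\frac12$ and $1$.
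\item The density of $N_{4,1}>N_{4,3}$ equals $\frac2\pi\arctan(e^{\frac\pi2})=0.8695\ldots$ for the uniform measure, and $\frac2\pi\arctan((1+\sqrt2)e^{\sqrt2})=0.9361\ldots$ for the Plancherel measure.
\end{enumerate}
\end{cor}

We next let the modulus grow. A typical hook length has order $\sqrt n$, so this is the natural limit for $R$. For $1\le r\le R$, define
\begin{equation}\label{eq:M}
M_{R,r}(n):=\sum_{\substack{h\ge1\\h\equiv r\pmod R}}\frac h{e^{th}-1}=\frac nR+\frac1t\left(\frac12-\frac rR\right)+O(R),
\end{equation}
where the estimate is the Euler--Maclaurin formula. Part (1) of the next theorem is a counterpart of Montgomery's conjecture for primes in progressions. Part (2) shows that it is sharp apart from the factor $n^\e$.

\begin{thm}\label{thm:large}
Choose $\lambda\vdash n$ uniformly.
\begin{enumerate}
\item Let $\e,N>0$. With probability $1-O_{\e,N}(n^{-N})$, we have, for all $1\le r\le R\le\sqrt n$ at once,
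\[
|N_{R,r}(\lambda)-M_{R,r}(n)|\le n^\e\sqrt{\frac nR}.
\]
\item Suppose that $R\to\infty$ and $R=o(\sqrt n)$. For any fixed number of distinct classes $r$, which may depend on $n$, the variables $t\sqrt{2R}\,(N_{R,r}(\lambda)-M_{R,r}(n))$ converge to independent standard Gaussians.
\end{enumerate}
\end{thm}

Finally, we return to the statistic of \cite{BNI}, namely the sum $H_{R,r}(\lambda)$ of the reciprocals of the hook lengths congruent to $r\pmod R$. Here the bias is total.

\begin{thm}\label{thm:reciprocal}
Let $1\le r\le R$, and let $\psi$ be the digamma function. Then, as $n\to\infty$,
\[
\frac1{p(n)}\sum_{\lambda\vdash n}\left(H_{R,r}(\lambda)+\frac{\log(Rt)+\psi\!\left(\frac rR\right)}{Rt}\right)^2\ll_R\sqrt n\log^2(n).
\]
In particular, $H_{R,1}(\lambda)>H_{R,2}(\lambda)>\dots>H_{R,R}(\lambda)$ for almost all partitions.
\end{thm}

The proofs use the abacus in place of modular transformations. For the uniform measure, the key observation is that $D_{R,r}$ is affine in the beads of any one runner, with coefficients that perform a random walk along that runner. Several of our tools are borrowed. Conditioning a product measure goes back to Fristedt \cite{Fri}, and the fermionic form used here appears in \cite{Oko}. L\'evy's area is known to arise from subword counts in random words \cite{ELT}. Local limit theorems for walks with identically distributed steps on the Heisenberg group were proved in \cite{Bre,DH}. For the Plancherel measure we use the determinantal formula of \cite{BOO,Joh}, cumulants as in \cite{Sos}, and a variant of the de-Poissonization in \cite{BOO}.

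Section~\ref{sec:prelim} collects background material. In Section~\ref{sec:char} we estimate a characteristic function, which we invert in Section~\ref{sec:local} to obtain Theorem~\ref{thm:local}. Theorem~\ref{thm:law} is proved in Section~\ref{sec:law} and the two corollaries in Section~\ref{sec:cor}. Section~\ref{sec:large} contains the proofs of Theorems~\ref{thm:large} and~\ref{thm:reciprocal}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n$ is large. The letters $c$ and $C$ denote positive constants that may change from line to line. Until Section~\ref{sec:large}, constants may depend on $R$, except in Lemmas~\ref{lem:decomp}, \ref{lem:moments}, and~\ref{lem:trig}. We write $\delta_{\mathcal S}$ for the indicator of a statement $\mathcal S$, $\|\vartheta\|$ for the distance from $\vartheta$ to $2\pi\Z$, and $\|\cdot\|_p$ for the $L^p$-norm.

\subsection{The abacus}
We recall standard facts from \cite[Section 2.7]{JK} and \cite{GKS}. A \emph{configuration} is a sequence $\eta\in\{0,1\}^\Z$ that agrees with $\delta_{x<0}$ at all but finitely many sites $x$. Configurations correspond bijectively to pairs of a partition $\lambda$ and a \emph{charge} $\nu\in\Z$, through $\{x:\eta_x=1\}=\{\lambda_m-m+\nu:m\ge1\}$. We have
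\[
\nu=\sum_x(\eta_x-\delta_{x<0}),\qquad \mathcal E:=\sum_xx(\eta_x-\delta_{x<0})=|\lambda|+\frac{\nu(\nu-1)}2,
\]
and, for every function $g$ on $\N$,
\begin{equation}\label{eq:hooks}
\sum_{h\in H(\lambda)}g(h)=\sum_{x<y}(1-\eta_x)\eta_y\,g(y-x).
\end{equation}
The residue classes of sites modulo $R$ are the \emph{runners}. Their charges $\nu_a:=\sum_{x\equiv a\pmod R}(\eta_x-\delta_{x<0})$, $0\le a<R$, form a vector $\bm\nu$. If $\nu=0$, then $\bm\nu$ depends only on the $R$-core $\kappa$ of $\lambda$. This identifies the $R$-cores with the vectors in $\Z^R$ of sum zero, and
\begin{equation}\label{eq:coresize}
|\kappa|=\frac R2\sum_a\nu_a^2+\sum_aa\nu_a\equiv\sum_aa\nu_a\pmod R.
\end{equation}
Setting $\pi_j(\bm x):=\sum_{a=0}^{R-1}x_ae^{ia\theta_j}$, we then have $Z_\lambda(\theta_j)=Z_\kappa(\theta_j)=\pi_j(\bm\nu)$.

\begin{lem}\label{lem:core}
Let $\nu=0$, $1\le j<R$, $\zeta:=e^{i\theta_j}$, and $Z:=Z_\lambda(\theta_j)$. Let $M$ be a multiple of $R$ such that $\lambda$ has at most $M$ rows and at most $M$ columns. Then $Z=\sum_{-M\le x<M}\eta_x\zeta^x$, and
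\begin{align}
W_\lambda(\theta_j)&=\frac{\zeta}{1-\zeta}(M-Z)-\sum_{-M\le x<y<M}\eta_x\eta_y\zeta^{y-x},\label{eq:window}\\
\re W_\lambda(\theta_j)&=-\frac{|Z|^2}2-\re\left(\frac{\zeta Z}{1-\zeta}\right).\label{eq:real}
\end{align}
In particular, $N_{R,r}+N_{R,-r}-\frac{2|\lambda|}R$ depends only on $\kappa$, and $D_{R,r}(\lambda)\equiv D_{R,r}(\kappa)\pmod2$.
\end{lem}

\begin{proof}
The formula for $Z$ holds because $\sum_{-M\le x<0}\zeta^x=0$. The window $[-M,M)$ contains every pair contributing to \eqref{eq:hooks}, and it has exactly $M$ occupied sites. Thus \eqref{eq:window} follows from $\sum_{-M\le x<y}\zeta^{y-x}=\frac\zeta{1-\zeta}(1-\zeta^y)$. The last sum in \eqref{eq:window} has real part $\frac12(|Z|^2-M)$, and $\re\frac\zeta{1-\zeta}=-\frac12$. This gives \eqref{eq:real}. The final claims follow from \eqref{eq:inversion} and $|\lambda|\equiv|\kappa|\pmod R$.
\end{proof}

\subsection{L\'evy's formula}
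An equivalent form of \eqref{eq:kernel} is, for $\omega\in\C$ and $u\in\R$,
\begin{equation}\label{eq:levy}
\E\,e^{i\re(\overline\omega B(1))+2iuA}=\frac1{\cosh(u)}\exp\left(-\frac{|\omega|^2\tanh(u)}{4u}\right)\ll e^{-c(|u|+|\omega|)}.
\end{equation}
In particular, $A$ has density $\sech(\pi a)$ and variance $\frac14$. By \eqref{eq:kernel}, the density $\mathcal K$ is real-analytic, and hence positive almost everywhere. Suppose that $[0,1]$ is cut into consecutive intervals of lengths $s_k$, over which $B$ has the increments $\Delta_k$. Then $A-\im\sum_{k<l}\overline{\Delta_k}\Delta_l$ is the sum of the areas of the pieces. These are independent and centered, so
\begin{equation}\label{eq:polygon}
\Big\|A-\im\sum_{k<l}\overline{\Delta_k}\Delta_l\Big\|_2^2=\frac14\sum_ks_k^2.
\end{equation}

\subsection{A product measure}
Let $\P$ be the measure under which the $\eta_x$ are independent with
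\[
\P(\eta_x=1)=\rho_x:=\frac1{1+e^{tx}}.
\]
It is carried by the configurations, and it gives each of them a probability proportional to $e^{-t\mathcal E}$. Hence $\lambda$ is a uniform partition of $n$ conditionally on
\[
\Omega_n:=\{\nu=0,\ \mathcal E=n\}.
\]
Put $\xi_x:=\eta_x-\rho_x$ and $\sigma_x^2:=\rho_x(1-\rho_x)$. Note that $1-\rho_x=\rho_{-x}$, $\sigma_x^2\asymp e^{-t|x|}$, and $t\sigma_x^2=-\frac d{dx}\rho_x$.

\begin{lem}\label{lem:decomp}
For bounded $g:\N\to\C$, we have
\[
\sum_{h\in H(\lambda)}g(h)=\sum_{h\ge1}\frac{hg(h)}{e^{th}-1}+\sum_xg^*(x)\xi_x-\sum_{x<y}g(y-x)\xi_x\xi_y,
\]
where $g^*(x):=\sum_{h\ge1}g(h)(\rho_{h-x}-\rho_{h+x})$. Moreover, $|g^*(x)|\le2\sup_m|\sum_{h\le m}g(h)|$.
\end{lem}

\begin{proof}
Insert $\eta=\rho+\xi$ into \eqref{eq:hooks}. The constant term telescopes, since $(1-\rho_x)\rho_{x+h}=\frac{\rho_x-\rho_{x+h}}{e^{th}-1}$. The bound follows by partial summation.
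\end{proof}

\begin{lem}\label{lem:moments}
Let $p\in2\N$, $X\subset\Z$, and $V:=1+\sum_{x\in X}(1+t|x|)^p\sigma_x^2$. If $|f(x)|\le1+t|x|$ and $|f(x,y)|\le1$, then
\[
\Big\|\sum_{x\in X}f(x)\xi_x\Big\|_p\ll_p\sqrt V\qquad\text{and}\qquad\Big\|\sum_{\substack{x,y\in X\\x<y}}f(x,y)\xi_x\xi_y\Big\|_p\ll_pV.
\]
If $X$ is a union of at most two classes modulo an integer $R\le\sqrt n$, then $V\ll_p\frac1{Rt}$.
\end{lem}

\begin{proof}
Expand the $p$-th moments. In a nonzero term every site occurs at least twice, so there are at most $\frac p2$, respectively $p$, distinct sites. Now use $\E|\xi_x|^k\le\sigma_x^2$ for $k\ge2$. The last claim follows from $\sigma_x^2\le e^{-t|x|}$.
\end{proof}

\begin{lem}\label{lem:trig}
We have $|\E\,e^{i\vartheta\eta_x}|\le\exp(-c\sigma_x^2\|\vartheta\|^2)$. Moreover, for $K\ge2$ and $|\alpha|,|\beta|\le\pi$,
\[
\sum_{k=0}^{K-1}\|\alpha+\beta k\|^2\gg K\min\left(1,\alpha^2+K^2\beta^2\right).
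\]
\end{lem}

\begin{proof}
The first claim follows from $|\E\,e^{i\vartheta\eta_x}|^2=1-2\sigma_x^2(1-\cos(\vartheta))$. Since $\|\vartheta\|^2\ge1-\cos(\vartheta)$, the sum is at least $K-|\sum_ke^{i\beta k}|\gg K\min(1,K^2\beta^2)$. This suffices unless $K|\beta|\le\frac{|\alpha|}2$, and then each term is at least $\frac{\alpha^2}4$.
\end{proof}

\section{Behavior of the Characteristic Function}\label{sec:char}

In this section we work under $\P$, and we allow $R=1$. Let $\ell:=\sum_x\lfloor\frac xR\rfloor(\eta_x-\delta_{x<0})$, so that $\mathcal E=R\ell+\sum_aa\nu_a$, and let $\bm D:=(D_{R,r}(\lambda))_{1\le r\le d}$. We study
\[
\varphi(\bm\alpha,\beta,\bm\gamma):=\E\,e^{i(\bm\alpha\cdot\bm\nu+\beta\ell+\bm\gamma\cdot\bm D)}\qquad\text{on}\qquad\mathcal B:=[-\pi,\pi]^{R}\times[-\pi,\pi]\times\left[-\tfrac\pi2,\tfrac\pi2\right]^d.
\]

\subsection{The major arc}
Since $\im W_\lambda(\theta_j)=\sum_{r=1}^dD_{R,r}(\lambda)\sin(r\theta_j)$, the vector
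\[
\bm U_n:=\left(\left(\sqrt t\,\pi_j(\bm\nu)\right)_{0\le j\le\frac R2},\ t^{\frac32}(\mathcal E-n),\ \left(\tfrac12\cot\!\left(\tfrac{\theta_j}2\right)-t\im W_\lambda(\theta_j)\right)_{1\le j\le d}\right)
\]
is an affine function of $(\bm\nu,\ell,\bm D)$. We view it in $\R^{R+1+d}$, noting that $\pi_0$ and $\pi_{R/2}$ are real. Let
\[
\bm U:=\left((B_j)_{0\le j\le\frac R2},\ T,\ (A_j)_{1\le j\le d}\right),
\]
where $B_0$ and $T$ are centered real Gaussians of variances $1$ and $\frac{\pi^2}3$, independent of each other and of the remaining entries.

\begin{prop}\label{prop:major}
For $\bm u\in\R^{R+1+d}$, we have
$\E\,e^{i\bm u\cdot\bm U_n}-\E\,e^{i\bm u\cdot\bm U}\ll\sqrt t\,(1+|\bm u|)^3$.
\end{prop}

\begin{proof}
For a sequence $\bm x=(\bm x_k)_{k\in\Z}$ in $\R^R$, define
\[
F(\bm x):=\Bigg(\Big(\sum_k\pi_j(\bm x_k)\Big)_{0\le j\le\frac R2},\ \sum_ktRk\,\pi_0(\bm x_k),\ \Big(\im\sum_{k<l}\overline{\pi_j(\bm x_k)}\pi_j(\bm x_l)\Big)_{1\le j\le d}\Bigg).
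\]
We approximate $\bm U_n$ and $\bm U$ by values of $F$, and then compare these by Lindeberg's method.

Let $\bm X_k:=\sqrt t\,(\xi_{Rk+a})_{0\le a<R}$. We claim that
\begin{equation}\label{eq:FX}
\|\bm U_n-F(\bm X)\|_2\ll\sqrt t.
\end{equation}
By the symmetry and monotonicity of $\rho_x$, we have $\E\nu_a=O(1)$ and $\E\mathcal E=2\sum_{x\ge1}x\rho_x=n+O(\frac1t)$. Replacing $x$ by $R\lfloor\frac xR\rfloor$ in $\sum_xx\xi_x$ costs $O(t^{-\frac12})$ in $L^2$. This settles the first two groups of entries. For the third, apply Lemma~\ref{lem:decomp} to $g(h)=\zeta^h$, where $\zeta:=e^{i\theta_j}$. The function $\frac h{e^{th}-1}$ is convex and decreasing, with value $\frac1t$ and slope $-\frac12$ at $h=0$. Summing by parts twice therefore shows that the constant term is $\frac{\zeta}{(1-\zeta)t}+O(1)$. The linear term is $O(t^{-\frac12})$ in $L^2$, and so is the contribution of the pairs with $\lfloor\frac xR\rfloor=\lfloor\frac yR\rfloor$. As $\im\frac\zeta{1-\zeta}=\frac12\cot(\frac{\theta_j}2)$, we obtain \eqref{eq:FX}.

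Next, let $\bm Y(s)$ be a Brownian motion in $\R^R$ with covariance $\frac sR\mathrm{Id}$, independent of $\bm X$. The processes $\pi_j(\bm Y(s))$, $0\le j\le\frac R2$, are independent real or complex Brownian motions with $\E|\pi_j(\bm Y(s))|^2=s$. We realize $\bm U$ by their endpoints and areas, together with $T=\int_0^1\log(\frac s{1-s})\,d\pi_0(\bm Y(s))$. This is possible because $\log(\frac s{1-s})$ has mean zero and mean square $\frac{\pi^2}3$. Let $\bm Y_k$ be the increment of $\bm Y$ over $[1-\rho_{Rk},1-\rho_{R(k+1)}]$. This interval has length $s_k\ll te^{-t|k|}$, and on it $\log(\frac s{1-s})=tRk+O(t)$. Together with \eqref{eq:polygon}, this gives
\begin{equation}\label{eq:FY}
\|\bm U-F((\bm Y_k)_k)\|_2\ll\sqrt t.
\end{equation}

Finally, we replace the $\bm X_k$ by the $\bm Y_k$ one at a time. Both are centered, and both have third absolute moment $O(\sqrt t\,s_k)$. Their covariance matrices differ by $O(ts_k)$, since $t\sigma_{Rk+a}^2=\frac{s_k}R(1+O(t))$. The function $\bm u\cdot F(\bm x)$ is affine in $\bm x_k$, with gradient
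\[
\ll|\bm u|\Big(1+t|k|+\Big|\sum_{l<k}\bm x_l\Big|+\Big|\sum_{l>k}\bm x_l\Big|\Big).
\]
At every stage of the replacement, the two sums have bounded fourth moments. By Taylor's formula, the $k$-th step changes $\E\,e^{i\bm u\cdot F}$ by $O((1+|\bm u|)^3(1+t|k|)^3\sqrt t\,s_k)$. We sum over $k$, which is allowed because the series defining $F$ converge in $L^2$. The proposition then follows from \eqref{eq:FX} and \eqref{eq:FY}.
\end{proof}

\subsection{The minor arcs}
With $|\cdot|$ denoting the maximum norm, put
\[
\Delta:=t^{-\frac12}|\bm\alpha|+t^{-\frac32}|\beta|+t^{-1}|\bm\gamma|.
\]

\begin{prop}\label{prop:minor}
Let $0<\e<\frac14$ and $N>0$. If $(\bm\alpha,\beta,\bm\gamma)\in\mathcal B$ and $\Delta\ge t^{-2\e}$, then $\varphi(\bm\alpha,\beta,\bm\gamma)\ll_{\e,N}t^N$.
\end{prop}

\begin{proof}
We have $\bm\gamma\cdot\bm D=\sum_{h\in H(\lambda)}g(h)$, where $g$ is the odd $R$-periodic function with $g(r)=\gamma_r$ for $1\le r\le d$. Choose $a$ with $|\alpha_a|=|\bm\alpha|$. Let $K:=\lfloor\frac1t\rfloor$ and $x_k:=a+Rk$ for $0\le k<K$.

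Since $g$ vanishes on $R\Z$, the right-hand side of \eqref{eq:hooks} contains no product of two variables from the same runner. Thus the phase in $\varphi$ is an affine function of $(\eta_{x_k})_{k}$. The coefficient of $\eta_{x_k}$ is
\[
\vartheta_k:=\alpha_a+\beta k+\omega_k,\qquad\text{where}\qquad\omega_k:=\sum_{y<x_k}(1-\eta_y)g(x_k-y)-\sum_{y>x_k}\eta_yg(y-x_k),
\]
and it depends only on the other runners. We average over the $\eta_{x_k}$ first. As $\sigma_x^2\gg1$ for $0\le x\le RK$, Lemma~\ref{lem:trig} yields
\begin{equation}\label{eq:FK}
|\varphi(\bm\alpha,\beta,\bm\gamma)|\le\E\exp\Big(-c\sum_{k=0}^{K-1}\|\vartheta_k\|^2\Big).
\end{equation}

Suppose first that $|\bm\gamma|\ge t^{1-\e}$. Because $g$ is odd and periodic, we have
\[
\vartheta_{k+1}-\vartheta_k=\beta+2\sum_{s=1}^{R-1}g(s)\eta_{x_k+s}.
\]
So $(\vartheta_k)$ has independent increments. Choose $r$ with $|\gamma_r|=|\bm\gamma|$, and let $L:=\lfloor\frac\pi{2|\bm\gamma|}\rfloor\ge1$. For $k+L<K$, we can write $\vartheta_{k+L}-\vartheta_k=2\gamma_rS+S_0$, where $S:=\sum_{k\le l<k+L}\eta_{x_l+r}$ and $S_0$ is independent of $S$. Let $S'$ be an independent copy of $S$. The second moment of $S-S'$ is $\gg L$ and its fourth moment is $\ll L^2$. By the Paley--Zygmund inequality, $|S-S'|\ge c\sqrt L$ with probability at least $c$. Since $|2\gamma_r(S-S')|\le\pi$ always holds, on this event we have $\|2\gamma_r(S-S')\|\gg L^{-\frac12}$. Then one of $\|2\gamma_rS+S_0\|$ and $\|2\gamma_rS'+S_0\|$ is $\gg L^{-\frac12}$, and hence
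\[
\P\left(\|\vartheta_{k+L}-\vartheta_k\|^2\ge\tfrac cL\right)\ge c.
\]
It follows that the variables
\[
V_m:=\sum_{2mL\le k<(2m+1)L}\min\left(\|\vartheta_{k+L}-\vartheta_k\|^2,\tfrac1L\right)\qquad\left(0\le m<\left\lfloor\tfrac K{2L}\right\rfloor\right)
\]
have means $\gg1$. They are independent, take values in $[0,1]$, and satisfy $\sum_mV_m\le2\sum_k\|\vartheta_k\|^2$. There are $\gg t^{-\e}$ of them, so the right-hand side of \eqref{eq:FK} is at most $\exp(-ct^{-\e})$.

Now suppose that $|\bm\gamma|<t^{1-\e}$. Then $t^{-\frac12}|\alpha_a|+t^{-\frac32}|\beta|\ge\frac12t^{-2\e}$, and Lemma~\ref{lem:trig} gives $\sum_k\|\alpha_a+\beta k\|^2\gg t^{-4\e}$. By Lemma~\ref{lem:decomp}, we have $\E\omega_k=g^*(x_k)\ll|\bm\gamma|$. Thus $\|\omega_k\|_{2p}\ll_p|\bm\gamma|t^{-\frac12}$ by Lemma~\ref{lem:moments}, and so $\|\sum_k\omega_k^2\|_p\ll_pt^{-2\e}$ for every $p\in\N$. By Markov's inequality, $\sum_k\omega_k^2\le t^{-3\e}$ outside an event of probability $O(t^N)$. Outside this event,
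\[
\sum_k\|\vartheta_k\|^2\ge\frac12\sum_k\|\alpha_a+\beta k\|^2-\sum_k\omega_k^2\gg t^{-4\e},
\]
and \eqref{eq:FK} again gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We now combine the two estimates by Fourier inversion.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\bm\nu^*$ be the vector attached to $\kappa$, and let $\ell^*:=\frac1R(n-\sum_aa\nu_a^*)$, which is an integer by \eqref{eq:coresize}. The event $\{\bm\nu=\bm\nu^*,\ell=\ell^*\}$ is the part of $\Omega_n$ on which $\lambda$ has core $\kappa$. On it we have $\bm D-\bm m\in(2\Z)^d$, by Lemma~\ref{lem:core}. Therefore
\begin{equation}\label{eq:fourier}
\P(\Omega_n)\frac{p_R(\kappa,\bm m;n)}{p(n)}=\frac{2^d}{(2\pi)^{R+1+d}}\int_{\mathcal B}\varphi(\bm\alpha,\beta,\bm\gamma)e^{-i(\bm\alpha\cdot\bm\nu^*+\beta\ell^*+\bm\gamma\cdot\bm m)}\,d\bm\alpha\,d\beta\,d\bm\gamma.
\end{equation}

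Let $\Lambda$ be the linear part of the map $(\bm\nu,\ell,\bm D)\mapsto\bm U_n$, which is block triangular. By orthogonality, the real linear map $(\pi_j)_{0\le j\le R/2}$ has determinant $\pm2^{-d}R^{\frac R2}$, and the matrix $(\sin(r\theta_j))_{1\le r,j\le d}$ has determinant $\pm(\frac R4)^{\frac d2}$. Hence
\[
2^d|\det\Lambda|=2^{-d}R^{\frac{R+d}2+1}t^{\frac{R+3}2+d}.
\]
Substitute $(\bm\alpha,\beta,\bm\gamma)=\Lambda^T\bm u$, and note that $|\bm u|\asymp\Delta$. We use Proposition~\ref{prop:minor} where $\Delta\ge t^{-2\e}$ and Proposition~\ref{prop:major} elsewhere. By \eqref{eq:levy}, the resulting integral of $\E\,e^{i\bm u\cdot\bm U}$ extends to all of $\R^{R+1+d}$ with negligible error. It then gives the density of $\bm U$ at the point with $B_0=T=0$, $B_j=z_j$, and $A_j=a_j$. Thus \eqref{eq:fourier} equals
\[
2^d|\det\Lambda|\left(\frac{\sqrt3}{2\pi^2}\,\mathcal G\prod_{j=1}^d\mathcal K(z_j,a_j)+O\!\left(t^{\frac12-C\e}\right)\right).
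\]
For $R=1$ this reads
\begin{equation}\label{eq:Omega}
\P(\Omega_n)=t^2\left(\frac{\sqrt3}{2\pi^2}+O\!\left(t^{\frac12-C\e}\right)\right).
\end{equation}
Dividing and renaming $\e$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

\subsection{The uniform measure}\label{sec:uniform}
By \eqref{eq:coresize}, the points $(z_j)_{1\le j\le R/2}$ coming from cores with $|\kappa|\equiv n\pmod R$ form a translate of a lattice of covolume $2^{-d}R^{\frac R2+1}t^{\frac{R-1}2}$. For each such core, the admissible $(a_j)_j$ form a translate of a lattice of covolume $R^{\frac d2}t^d$. The product of these covolumes is the prefactor in Theorem~\ref{thm:local}. Testing against continuous functions of compact support, we therefore obtain Riemann sums, and $((z_j),(a_j))$ converges in distribution to $((B_j),(A_j))$. By \eqref{eq:real},
\[
tW_\lambda(\theta_j)=-\tfrac12|z_j|^2+i\left(\tfrac12\cot\!\left(\tfrac{\theta_j}2\right)-a_j\right)+O\!\left(\sqrt t\,|z_j|\right).
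\]
This proves Theorem~\ref{thm:law} for the uniform measure.

\subsection{Poissonization}
For the rest of this section, partitions have charge zero and $\E_n$ denotes the Plancherel expectation. For $w\in\C$, $L:=\sqrt n+w$, and a bounded function $F$ on partitions, set
\[
\langle F\rangle:=e^{-L^2}\sum_{m\ge0}\frac{L^{2m}}{m!}\E_mF.
\]
This is an entire function of $w$. By \cite[Theorem 2 and Proposition 2.9]{BOO} and analytic continuation, we have, for distinct sites,
\begin{equation}\label{eq:det}
\langle\eta_{x_1}\cdots\eta_{x_k}\rangle=\det(\J(x_a,x_b))_{1\le a,b\le k},\qquad\J(x,y):=\sum_{s\ge1}J_{x+s}(2L)J_{y+s}(2L),
\end{equation}
where $J_x$ is the Bessel function. Write $\varrho_x:=\J(x,x)$. The matrix $(J_{x-y}(2L))_{x,y}$ is, after Fourier transform, multiplication by $e^{2iL\sin(\cdot)}$. Hence the operator norm of $\J$ on $\ell^2(\Z)$ is at most $e^{4|w|}$, and $\sum_x|J_x(2L)|^2\le e^{4|w|}$. For real $w$, the operator $\J$ is an orthogonal projection and $\varrho_x\in[0,1]$ is nonincreasing in $x$.

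Let $\phi=\phi(u):=\arccos(\frac u2)$ for $|u|\le2$, with $\phi:=0$ for $u>2$ and $\phi:=\pi$ for $u<-2$. For fixed real $w$ and $u$, and $x=\lfloor u\sqrt n\rfloor$, we have
\begin{equation}\label{eq:sine}
\varrho_x\to\frac\phi\pi\qquad\text{and}\qquad\J(x,x+h)^2\to\frac{\sin^2(h\phi)}{\pi^2h^2}\quad(h\ne0).
\end{equation}
This is the convergence of the one- and two-point correlations to those of the discrete sine kernel \cite[Theorem 3]{BOO}, averaged over the Poisson distributed size. Summing the two sides of the second limit over $h\ne0$ gives $\varrho_x(1-\varrho_x)$ and $\frac\phi\pi(1-\frac\phi\pi)$. By Scheff\'e's lemma, that limit therefore holds in $\ell^1$.

We write $X\preceq Y$ if $|X|\le Ce^{C|w|}Y$ for all $w\in\C$, with $C$ independent of $n$. Let $M$ be the least multiple of $R$ with $M\ge3\sqrt n$, and let $I:=[-M,M)\cap\Z$. For $f:I\to\C$, put $\eta(f):=\sum_{x\in I}f(x)\eta_x$. Cumulants and variances below are taken with respect to the linear functional $\langle\cdot\rangle$, without complex conjugation.

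\begin{lem}\label{lem:cumulants}
Let $\zeta\ne1$ be an $R$-th root of unity, and let $k\in\N$ be fixed.
\begin{enumerate}
\item Uniformly over finite intervals $X$, we have $\sum_{x\in X}\varrho_x\zeta^x\preceq1$.
\item If $|f_1|,\dots,|f_k|\le1$, then $\cum(\eta(f_1),\dots,\eta(f_k))\preceq\sqrt n$.
\item The covariance matrix $\mathsf C(x,y):=\delta_{x=y}\varrho_x-\J(x,y)^2$ has operator norm $\preceq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $w=0$ this is partial summation. From $\partial_LJ_x(2L)=J_{x-1}(2L)-J_{x+1}(2L)$ we get $\partial_L\varrho_x=2J_x(2L)J_{x+1}(2L)$. So $\sum_x|\partial_L\varrho_x|\preceq1$, and we integrate from $0$ to $w$.

(2) By \eqref{eq:det}, we have $\langle e^{\eta(f)}\rangle=\det(1+(e^f-1)\J)$, the determinant being taken on $\ell^2(I)$. Expanding the logarithm writes the cumulant as a fixed linear combination of traces $\operatorname{tr}(g_1\J\cdots g_l\J)$, where $l\le k$ and each $g_i$ is a product of some of $f_1,\dots,f_k$. Each trace is at most $|I|e^{4l|w|}$ in absolute value.

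(3) The matrix is symmetric, and its absolute row sums are $\preceq1$.
\end{proof}

\begin{lem}\label{lem:depoisson}
There are linear functionals $\mathcal D_n$ on entire functions of $w$ such that $\mathcal D_n\langle F\rangle=\E_nF$ and the following hold. If $f_n\preceq1$, then $\mathcal D_nf_n\ll1$, with a constant depending only on the one in the hypothesis. If moreover $f_n(w)$ tends to a constant $a$ for every real $w$, then $\mathcal D_nf_n\to a$.
\end{lem}

\begin{proof}
Cauchy's formula on the circle $L^2=z:=ne^{is/\sqrt n}$ gives $\E_nF=\mathcal D_n\langle F\rangle$ with
\[
\mathcal D_nf:=\int_{-\pi\sqrt n}^{\pi\sqrt n}f\!\left(\sqrt n\left(e^{\frac{is}{2\sqrt n}}-1\right)\right)\frac{n!\,e^zz^{-n}}{2\pi\sqrt n}\,ds.
\]
The argument of $f$ has absolute value at most $\frac{|s|}2$. The kernel has integral $1$, and it is $O(e^{-cs^2})$ by Stirling's formula. This proves the bound. Under the additional hypothesis, $f_n\to a$ locally uniformly on $\C$ by Vitali's theorem, and dominated convergence applies.
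\end{proof}

\subsection{The Plancherel measure}
Fix $Q\in\N$, and cut $I$ into consecutive intervals $I_1,\dots,I_Q$ whose lengths differ by at most one. For $1\le j\le\frac R2$, define
\[
S_{j,k}:=n^{-\frac14}\sum_{x\in I_k}\eta_xe^{ix\theta_j}\qquad\text{and}\qquad\Gamma_j:=n^{-\frac12}\sum_{k=1}^Q\sum_{\substack{x,y\in I_k\\x<y}}\eta_x\eta_y\sin((y-x)\theta_j).
\]

\begin{lem}\label{lem:blocks}
Under the Plancherel measure, the vectors $(S_{j,k})_{k}$ converge jointly in distribution to the increments of independent Brownian motions $\sqrt{v(\theta_j)}B_j(s)$, real if $j=\frac R2$ and complex otherwise, along subdivisions of $[0,1]$ of mesh $O(\frac1Q)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cumulants}, the means of the $S_{j,k}$ and their conjugates are $\preceq n^{-\frac14}$, and their joint cumulants of order $m\ge2$ are $\preceq n^{\frac12-\frac m4}$. Let $w$ be real and $0<\theta\le\pi$. By \eqref{eq:sine}, for $x=\lfloor u\sqrt n\rfloor$ we have, boundedly,
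\[
\sum_y\mathsf C(x,y)e^{\pm i(y-x)\theta}\to\frac\phi\pi\left(1-\frac\phi\pi\right)-\sum_{h\ne0}\frac{\sin^2(h\phi)}{\pi^2h^2}e^{ih\theta}=\frac1\pi\min\left(\phi,\pi-\phi,\frac\theta2\right)=:f_\theta(u).
\]
If $y$ is restricted to $I_l$, then for almost all $u$ the limit is multiplied by the indicator of the limiting interval $\lim n^{-\frac12}I_l$. To obtain a covariance, we multiply by $n^{-\frac12}e^{ix(\theta_j\pm\theta_{j'})}$ and sum over $x\in I_k$. The result tends to zero unless $k=l$ and the exponential is constant. In that case it tends to the integral of $f_{\theta_j}$ over the limiting interval, which is $O(\frac1Q)$. Moreover, $\int_\R f_\theta(u)\,du=\frac4\pi\sin(\frac\theta2)=v(\theta)$.

Thus every joint moment is $\preceq1$, and for real $w$ it converges to the corresponding moment of the stated Gaussian vector. Lemma~\ref{lem:depoisson} and the method of moments finish the proof.
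\end{proof}

The pairs inside the blocks contribute a constant, up to a small error.

\begin{lem}\label{lem:diagonal}
Let $1\le j\le d$ and $\mu_j:=\frac32\cot(\frac{\theta_j}2)-b(\theta_j)$. Then $\limsup_{n\to\infty}\E_n(\Gamma_j-\mu_j)^2\ll\frac1Q$.
\end{lem}

\begin{proof}
We drop the index $j$, let $\zeta:=e^{i\theta}$, and write $\sqrt n\,\Gamma=\sum_{x,y}a_{xy}\eta_x\eta_y$, with $a_{xy}$ supported on the pairs $x<y$ in a common block. By \eqref{eq:det},
\begin{equation}\label{eq:mean}
\sqrt n\,\langle\Gamma\rangle=\sum_{x,y}a_{xy}\left(\varrho_x\varrho_y-\J(x,y)^2\right),
\end{equation}
so $\langle\Gamma\rangle\preceq1$ by Lemma~\ref{lem:cumulants}~(1) and the norm bound for $\J$. Let $w$ be real, and let $m$ be the last site of the block containing $x$. Then
\[
(1-\zeta)\sum_{y=x+1}^m\zeta^{y-x}\varrho_y=\zeta\varrho_x-\zeta^{m+1-x}\varrho_m+\sum_{y=x+1}^m\zeta^{y-x}(\varrho_y-\varrho_{y-1}).
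\]
Multiply by $\varrho_x$ and sum over $x$ in the block. The last two terms contribute $O(1)$, because the partial sums of $\varrho_x\zeta^{-x}$ are bounded and $\sum_y|\varrho_y-\varrho_{y-1}|\le1$. The first part of \eqref{eq:mean} is therefore $\frac12\cot(\frac\theta2)\sum_{x\in I}\varrho_x^2+O(Q)$. We now use \eqref{eq:sine} and the evaluations
\[
\int_{-3}^3\frac{\phi^2}{\pi^2}\,du=3-\frac8{\pi^2},\qquad\int_{-3}^3\frac{\sin^2(h\phi)}{\pi^2h^2}\,du=\frac8{\pi^2(4h^2-1)}.
\]
They give $\langle\Gamma\rangle\to\mu$, since partial fractions show that
\begin{equation}\label{eq:bseries}
\frac8{\pi^2}\Bigg(\frac12\cot\!\left(\frac\theta2\right)+\sum_{h\ge1}\frac{\sin(h\theta)}{4h^2-1}\Bigg)=b(\theta).
\end{equation}

We next bound the variance for complex $w$. We claim that
\[
a_{xy}=\sum_p\tau_pf_p(x)g_p(y)\qquad\text{with}\qquad|f_p|,|g_p|\le1\quad\text{and}\quad\sum_p|\tau_p|\ll\log(n).
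\]
To see this, bisect the blocks repeatedly. Each pair $x<y$ in a common block is separated at exactly one of $O(\log(n))$ stages. Suppose that at a given stage the intervals $X$ are split into $X^-$ and $X^+$. The indicator of the pairs separated at this stage is the average of $(\sum_X\epsilon_X\delta_{x\in X^-})(\sum_X\epsilon_X\delta_{y\in X^+})$ over all signs $\epsilon_X$. Writing the sine in terms of exponentials proves the claim.

Expand $\sqrt n\,\Gamma$ in the centered variables $\eta_x-\varrho_x$. The linear term has coefficients $f(x):=\sum_y(a_{xy}+a_{yx})\varrho_y$, and $f(x)\preceq1$ by Lemma~\ref{lem:cumulants}~(1). The relation between moments and cumulants gives
\begin{multline*}
n\Var(\Gamma)=\cum(\eta(f),\eta(f))+2\sum_p\tau_p\cum(\eta(f),\eta(f_p),\eta(g_p))\\
+\sum_{p,q}\tau_p\tau_q\cum(\eta(f_p),\eta(g_p),\eta(f_q),\eta(g_q))\\
+\sum_{x,y,x',y'}a_{xy}a_{x'y'}\left(\mathsf C(x,x')\mathsf C(y,y')+\mathsf C(x,y')\mathsf C(y,x')\right).
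\end{multline*}
By Lemma~\ref{lem:cumulants}~(2), the first three terms are $\preceq\sqrt n\log^2(n)$. By Lemma~\ref{lem:cumulants}~(3), the last one is $\preceq\sum_{x,y}a_{xy}^2\ll\frac nQ$. These constants do not depend on $Q$. The lemma follows by applying Lemma~\ref{lem:depoisson} to the two terms of $\langle(\Gamma-\mu)^2\rangle=\Var(\Gamma)+(\langle\Gamma\rangle-\mu)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
It remains to treat the Plancherel measure. By Schensted's theorem, the first row and the first column of $\lambda$ are each distributed as the longest increasing subsequence of a random permutation. So each has length at least $M$ with probability at most $\binom nM\frac1{M!}=o(1)$. Outside these events, Lemma~\ref{lem:core} gives $n^{-\frac14}Z_\lambda(\theta_j)=\sum_kS_{j,k}$ and, for $j\le d$,
\[
\frac{\im W_\lambda(\theta_j)}{\sqrt n}=b(\theta_j)-(\Gamma_j-\mu_j)-\im\sum_{k<l}\overline{S_{j,k}}S_{j,l}+O\!\left(\frac{1+|Z_\lambda(\theta_j)|}{\sqrt n}\right).
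\]
Let $n\to\infty$ and then $Q\to\infty$. By Lemmas~\ref{lem:blocks} and~\ref{lem:diagonal} and by \eqref{eq:polygon}, the variables $n^{-\frac14}Z_\lambda(\theta_j)$ and $n^{-\frac12}\im W_\lambda(\theta_j)$ converge jointly to $\sqrt{v(\theta_j)}B_j$ and $b(\theta_j)-v(\theta_j)A_j$. For $j=\frac R2$, the imaginary part and $b(\pi)$ both vanish. The real parts follow from \eqref{eq:real}.
\end{proof}

\section{Proof of Corollaries \ref{cor:four} and \ref{cor:race}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
We sum Theorem~\ref{thm:local} over the $4$-cores for which $(\kappa,m)$ is admissible. The prefactor is $64t^{\frac52}$, and $a_1=\frac12-tm$. By Lemma~\ref{lem:moments} and \eqref{eq:Omega}, the cores with $|\bm\nu|>t^{-\frac12-\e}$ contribute less than any power of $t$. The remaining $O(t^{-\frac32-3\e})$ cores give an acceptable total error.

The parity of $D_{4,1}(\kappa)$ is that of the number of odd hook lengths of $\kappa$. By \eqref{eq:real} with $\zeta=-1$, this number is $\frac12(|\kappa|+2k^2+k)$, where $k:=\nu_1+\nu_3$. Admissibility is thus a condition on $\bm\nu$ modulo $4$. Translation by $(-2,1,0,1)$ preserves $|\kappa|$ modulo $4$ and changes the parity, so exactly half of the classes with $|\kappa|\equiv n\pmod4$ are admissible. By Subsection~\ref{sec:uniform}, the admissible $(z_1,z_2)$ therefore form a periodic set with one point per volume $64t^{\frac32}$.

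The function $\mathcal G\mathcal K(z_1,a_1)$ and its gradient in $(z_1,z_2)$ have Gaussian decay, uniformly in $a_1$. Its integral over $(z_1,z_2)$ is $\sech(\pi a_1)$. Hence the main terms add up to $t(\sech(\pi a_1)+O(\sqrt t))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:race}]
(1) By Theorem~\ref{thm:law} and \eqref{eq:inversion}, the vector $n^{-\frac12}(N_{R,r}-\frac nR)_r$ converges to a random vector $\bm y$ in the hyperplane $\sum_ry_r=0$. Since $\mathcal K>0$ almost everywhere, the law of $\bm y$ is equivalent to Lebesgue measure on the open cone in this hyperplane defined by the stated inequalities. Neither these inequalities nor an ordering is affected by adding a constant vector, and the criterion follows. The vector $(-1,0,\dots,0)$ satisfies the inequalities, and small perturbations of it realize every ordering of the nonzero classes. On the cone we have, for $r\not\equiv0\pmod R$,
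\[
y_r+y_{-r}-2y_0=\frac2R\sum_{j=1}^{R-1}(\cos(r\theta_j)-1)\sum_{s=0}^{R-1}y_s\cos(s\theta_j)>0.
\]

(2) The variable $y_r-y_{-r}=\frac4R\sum_{j=1}^d\sin(r\theta_j)(b(\theta_j)-v(\theta_j)A_j)$ has a positive density and is symmetric about its mean. It remains to show that this mean is positive. We have $\frac12\cot(\frac{\theta_j}2)=\sum_{r=1}^d(1-\frac{2r}R)\sin(r\theta_j)$, so the mean is $\frac{\sqrt6}\pi(1-\frac{2r}R)$ for the uniform measure. By \eqref{eq:bseries}, for the Plancherel measure it is
\[
\frac8{\pi^2}\Bigg(1-\frac{2r}R+\sum_{m\ge0}\left(\frac1{4(mR+r)^2-1}-\frac1{4(mR+R-r)^2-1}\right)\Bigg)>0.
\]

(3) The density is the probability that $A<a$, where $a:=b(\frac\pi2)/v(\frac\pi2)$, and this equals $\frac2\pi\arctan(e^{\pi a})$. In the two cases, $\pi a$ equals $\frac\pi2$ and $\sqrt2+\log(1+\sqrt2)$.
\end{proof}

\section{Proof of Theorems \ref{thm:large} and \ref{thm:reciprocal}}\label{sec:large}

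We return to the product measure $\P$. From now on, constants are independent of $R$ unless indicated. We first show that conditioning on $\Omega_n$ preserves second moment bounds.

\begin{lem}\label{lem:transfer}
If $F\in L^2(\P)$ is a real multilinear polynomial of degree at most two in the $\xi_x$, then $\E(F^2\mid\Omega_n)\ll\E F^2$.
\end{lem}

\begin{proof}
Take three disjoint intervals $X_1,X_2,X_3\subset[0,\frac3t]$, each with $\lfloor\frac1t\rfloor$ sites. By Lemma~\ref{lem:trig} and \eqref{eq:Omega}, the probability of $\Omega_n$ given the variables outside $X_k$ is at most
\[
\frac1{4\pi^2}\int_{-\pi}^\pi\int_{-\pi}^\pi\prod_{x\in X_k}\left|\E\,e^{i(\alpha+\beta x)\eta_x}\right|d\alpha\,d\beta\ll t^2\ll\P(\Omega_n).
\]
This proves the claim if $F$ does not involve the sites of $X_k$. Every monomial avoids one of the three intervals. So a general $F$ is a sum of three such polynomials, which are mutually orthogonal.
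\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $s:=(t\sqrt{2R})^{-1}$ and
\[
G_r:=\frac1s\sum_{\substack{x<y\\y-x\equiv r\pmod R}}\xi_x\xi_y.
\]
Apply Lemma~\ref{lem:decomp} to $g(h)=\delta_{h\equiv r\pmod R}-\frac1R$, whose partial sums are bounded by $1$. On $\Omega_n$ we obtain $\frac1s(N_{R,r}-M_{R,r}(n))=F_r-G_r$, where
\[
sF_r:=\frac{n-M_{1,1}(n)}R+\sum_xg^*(x)\xi_x+\frac1R\sum_{x<y}\xi_x\xi_y.
\]
By \eqref{eq:M} and Lemma~\ref{lem:moments}, we have
\begin{equation}\label{eq:Fr}
\|F_r\|_p\ll_p\sqrt{Rt}+\frac1{\sqrt R}.
\end{equation}

Split $G_r$ into $R$ terms according to the class $a$ of $x$. The $a$-th term involves only the runners $a$ and $a+r$, and by Lemma~\ref{lem:moments} its $L^p$-norm is $O_p(R^{-\frac12})$. These terms thus have a dependency graph of bounded degree. A joint cumulant of $m$ of them vanishes unless they form a connected set in this graph (see \cite{Jan}), which leaves $O_m(R)$ tuples. Hence the $m$-th cumulant of $G_r$ is $O_m(R^{1-\frac m2})$. As $G_r$ is centered, $\|G_r\|_p\ll_p1$. Part (1) now follows from \eqref{eq:Fr}, Markov's inequality with $p$ large, a union bound, and $\P(\Omega_n)\gg\frac1n$.

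For part (2), note that the $G_r$ are orthogonal to each other and to all linear forms in the $\xi_x$. Comparing a unimodal sum with its integral, we find that
\[
s^2\,\E G_r^2=\sum_x\sigma_x^2\left(\frac{\rho_x}{Rt}+O(1)\right)=\frac1{2Rt^2}+O\!\left(\frac1t\right),
\]
so $\E G_r^2\to1$. Let $G:=\sum_ku_kG_{r_k}$, where the $r_k$ are the given classes and the $u_k\in\R$ are fixed. Fix $\tau\in(0,1)$, and obtain $G'$ from $G$ by deleting all monomials that involve a site in $[0,\frac\tau t)$. The same computation gives $\E(G-G')^2\ll\tau$. We have
\begin{equation}\label{eq:cond}
\E\left(e^{iG'}\mid\Omega_n\right)=\frac{t^2}{4\pi^2\P(\Omega_n)}\iint\E\,e^{i\left(G'+\alpha t^{1/2}\nu+\beta t^{3/2}(\mathcal E-n)\right)}\,d\alpha\,d\beta,
\end{equation}
where $|\alpha|\le\pi t^{-\frac12}$ and $|\beta|\le\pi t^{-\frac32}$. Averaging first over the sites in $[0,\frac\tau t)$ and using Lemma~\ref{lem:trig} bounds the integrand by $e^{-c(\alpha^2+\beta^2)}+e^{-\frac ct}$, with $c$ depending on $\tau$.

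For fixed $\alpha$ and $\beta$, the phase in \eqref{eq:cond} has mean $o(1)$ and variance $\E G'^2+\alpha^2+\frac{\pi^2}3\beta^2+o(1)$. After centering, it again splits into $R$ terms of $L^p$-norm $O_p(R^{-\frac12})$ with a dependency graph of bounded degree. So its cumulants of order at least three tend to zero. Dominated convergence and \eqref{eq:Omega} show that \eqref{eq:cond} equals $\exp(-\frac12\E G'^2)+o(1)$. Finally, we apply Lemma~\ref{lem:transfer} to $G-G'$ and to the $F_{r_k}$, use \eqref{eq:Fr}, and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reciprocal}]
Apply Lemma~\ref{lem:decomp} to $g(h)=\frac1h\delta_{h\equiv r\pmod R}$. By the Euler--Maclaurin formula (see \cite[Proposition 3.1]{BNI} for an exact version), the constant term is
\[
\sum_{m\ge0}\frac1{e^{(mR+r)t}-1}=-\frac{\log(Rt)+\psi\!\left(\frac rR\right)}{Rt}+O_R(1).
\]
We have $|g^*(x)|\le\sum_{h\ge1}\frac{\rho_{h-|x|}}h\ll\log(|x|+\frac1t)$, so the linear term has variance $O(\frac1t\log^2(t))$. The quadratic term has variance at most $\sum_x\sigma_x^2\sum_{h\ge1}h^{-2}\ll\frac1t$. Lemma~\ref{lem:transfer} now gives the stated bound. Since $\psi$ is strictly increasing, the main terms for consecutive $r$ differ by $\gg_R\sqrt n$. The last claim follows from Chebyshev's inequality.
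\end{proof}

\end{document}
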